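\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wto}{\rightharpoonup}

\title[Local and nonlocal $H$-convergence: a direct proof]{Local and nonlocal $H$-convergence of monotone operators: a direct proof of the equivalence}
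\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brusca, Caponi, Carbotti, Maione, and Paronetto proved that monotone operators in Riesz fractional divergence form $H$-converge if and only if the local operators with the same coefficients do. We give a short proof of this theorem. A single argument, based on one kernel estimate and Minty's trick, gives both implications, without any $H$-compactness theorem or uniqueness result for $H$-limits. It applies to every bounded open set, so the boundary need not be negligible. The same estimate yields direct proofs of their two equivalence theorems on $\Gamma$-convergence.
\end{abstract}

\maketitle

\section{Introduction}

The theory of $H$-convergence describes the effective behaviour of elliptic equations with oscillating coefficients. It was created by Spagnolo~\cite{Sp68} for symmetric matrices and by Murat and Tartar~\cite{MT,Tartar} for general ones. For monotone operators we refer to~\cite{CDD,Tartar}.

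Its counterpart for the Riesz fractional gradient $\nabla^s$, $s\in(0,1)$, was introduced in the linear case by Caponi, Carbotti, and Maione~\cite{CCM} and developed by Buchinger et al.~\cite{BBCEJW}. The nonlinear case is due to Brusca, Caponi, Carbotti, Maione, and Paronetto~\cite{BCCMP}, who compare the problems
\[
\begin{cases}
-\div^s(A_h(x,\nabla^s u_h))=f&\text{in }\Omega,\\
u_h=0&\text{in }\R^n\setminus\Omega,
\end{cases}
\qquad
\begin{cases}
-\div(A_h(x,\nabla w_h))=g&\text{in }\Omega,\\
w_h=0&\text{on }\partial\Omega,
\end{cases}
\]
for monotone maps $A_h$ that do not depend on $h$ outside $\Omega$. Their main result,~\cite[Theorem~4.1]{BCCMP}, states that the two notions of $H$-convergence coincide when $\Omega$ is bounded and open and $|\partial\Omega|=0$.

Their proof has two parts. To go from the local to the nonlocal problem, they extract limit solution and momentum operators by uniform H\"older estimates, and identify them by passing to the limit in a continuity inequality for $A_h$. This uses the fractional Leibniz rule, the fractional Rellich theorem,~\cite[Lemma~7.8]{CDD}, and~\cite[Lemma~2.12]{KS}. For the converse they combine the first part with the local $H$-compactness theorem and a uniqueness lemma for nonlocal $H$-limits. The converse is obtained by compactness and uniqueness in the linear case as well; see~\cite{BBCEJW}.

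The proof given here uses none of these tools. We regard the local problem as the problem of order $1$, and show in Theorem~\ref{thm:H} that $H$-convergence of one order $t\in(0,1]$ implies $H$-convergence of any other. The key is the estimate
\begin{equation}\label{eq:intro}
\dist_{L^p}\bigl(\chi\nabla w,\nabla^tH^{t,p}_0(\Omega)\bigr)\le C_\chi\|w\|_{L^p(\Omega)},\qquad \chi\in C_c^\infty(\Omega),\quad w\in W^{1,p}(\Omega).
\end{equation}
With the classical Rellich theorem, it gives one div--curl lemma for gradients and momenta of arbitrary orders. We can then pass to the limit in the monotonicity inequality, and Minty's trick identifies the limit momentum in $\Omega$. An energy balance identifies it on all of $\R^n\setminus\Omega$, which is why the assumption $|\partial\Omega|=0$ disappears.

Several ingredients have precedents. The proof of~\eqref{eq:intro} adapts the localisation argument by which Schikorra, Shieh, and Spector~\cite{SSS} reduce a fractional $p$-Laplace equation to a classical one for the purposes of regularity. The passage between classical and fractional gradients, and the use of functions with prescribed fractional gradient at a point, come from Kreisbeck and Sch\"onberger~\cite{KS} and also underlie~\cite{BCCMP}. Mixed local--nonlocal div--curl lemmas appear in~\cite{Caponi,BCCMP}. Combining a div--curl lemma with Minty's trick~\cite{Minty} is the classical method in the local theory~\cite{CDD,Tartar}. Strong convergence of the fractional gradients on all of $\R^n\setminus\Omega$ was shown by Douanla~\cite{Douanla} for periodic linear coefficients and $|\partial\Omega|=0$. Our contribution is to organise these ideas around~\eqref{eq:intro} into one argument that is symmetric in the two orders.

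In the second part we treat the two remaining equivalences of~\cite{BCCMP}, Theorems~6.1 and~7.1 there, which concern conservative maps. We show that at each fixed order the $H$-convergence of the operators $\mathcal A_h^t$ is equivalent to the $\Gamma$-convergence of their energies $F_h^t$. In the local setting, results of this kind go back to Defranceschi~\cite{Def}; see also~\cite{ADZ}. Our argument again rests on~\eqref{eq:intro}, and needs neither $\Gamma$-compactness nor integral representation. The lower row of the following diagram then follows from its other three sides.
\[
\begin{array}{ccc}
\mathcal A_h^1\xrightarrow{H}\mathcal A_\infty^1&\overset{\text{Thm.~\ref{thm:H}}}{\Longleftrightarrow}&\mathcal A_h^s\xrightarrow{H}\mathcal A_\infty^s\\[2mm]
\Big\Updownarrow\ \text{\scriptsize Thm.~\ref{thm:HG}}&&\Big\Updownarrow\ \text{\scriptsize Thm.~\ref{thm:HG}}\\[2mm]
F_h^1\xrightarrow{\Gamma}F_\infty^1&\overset{\text{Cor.~\ref{cor:G}}}{\Longleftrightarrow}&F_h^s\xrightarrow{\Gamma}F_\infty^s
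\end{array}
\]

Sections~\ref{sec:prelim} and~\ref{sec:H} fix the setting, and Section~\ref{sec:Hequiv} contains the whole proof of the main theorem. Section~\ref{sec:G} introduces the energies, whose convergence is studied in Section~\ref{sec:HG}.

\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $n\ge1$, $p\in[2,\infty)$, $p'=p/(p-1)$, and $\Omega\subset\R^n$ is an arbitrary bounded open set, with complement $\Omega^c$. Functions on $\Omega$ are extended by zero. Integrals with no stated domain are over $\R^n$, and $\|\cdot\|_q$ is the norm of $L^q(\R^n)$, for scalar or vector functions. Weak convergence is denoted by $\wto$.

We set $\nabla^1\coloneqq\nabla$. For $t\in(0,1)$ and a bounded smooth function $v$ with bounded gradient, the Riesz fractional gradient is the continuous field
\[
\nabla^tv(x)\coloneqq\mu_{n,t}\int\frac{(v(x+y)-v(x))\,y}{|y|^{n+t+1}}\,\d y,
\]
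where $\mu_{n,t}>0$ is the usual normalising constant. Since $\|v(\cdot+y)-v\|_p\le\min\{2\|v\|_p,|y|\|\nabla v\|_p\}$, Minkowski's inequality gives
\begin{equation}\label{eq:W1p}
\|\nabla^tv\|_p\le C\|v\|_{W^{1,p}(\R^n)}.
\end{equation}
For $t\in(0,1]$, the space $H^{t,p}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in the norm $(\|u\|_p^p+\|\nabla^tu\|_p^p)^{1/p}$. Thus $H^{1,p}_0(\Omega)=W^{1,p}_0(\Omega)$.

We take only the following standard facts from fractional calculus.

\begin{proposition}\label{prop:facts}
Let $t\in(0,1)$ and $\psi\in C_c^\infty(\R^n)$.
\begin{itemize}
\item[(i)] The Riesz potential $I_{1-t}\psi$ is smooth, and $\nabla^t\psi=\nabla I_{1-t}\psi$.
\item[(ii)] The function
\[
v(x)\coloneqq(-\Delta)^{\frac{1-t}2}\psi(x)=c_{n,1-t}\int\frac{\psi(x)-\psi(y)}{|x-y|^{n+1-t}}\,\d y
\]
is smooth and bounded, has bounded derivatives, and satisfies $\nabla^tv=\nabla\psi$.
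\item[(iii)] There is $C>0$ such that $\|u\|_p\le C\|\nabla^tu\|_p$ for all $u\in H^{t,p}_0(\Omega)$.
\item[(iv)] The embedding $H^{t,p}_0(\Omega)\subset L^p(\R^n)$ is compact.
\end{itemize}
\end{proposition}

The identities in (i) and (ii) reflect the fact that $\nabla^t$ has Fourier symbol $i\xi|\xi|^{t-1}$; see~\cite{SS,Silhavy} and~\cite[Proposition~3.1]{KS}. For (iii) and (iv) see~\cite[Theorems~2.2 and~2.3]{BCM}. These two statements are classical for $t=1$. Statement (iv) is not used for the main theorem.

By (iii), for each $t\in(0,1]$ the operator $\nabla^t$ is an isomorphism of $H_0^{t,p}(\Omega)$ onto the closed subspace
\[
V_t\coloneqq\nabla^tH^{t,p}_0(\Omega)\subset L^p(\R^n;\R^n),
\]
in which $\nabla^tC_c^\infty(\Omega)$ is dense. We use this isomorphism to identify $H^{-t,p'}(\Omega)\coloneqq(H_0^{t,p}(\Omega))'$ with $V_t'$. Distances to $V_t$ are measured in $L^p(\R^n;\R^n)$.

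\section{The \texorpdfstring{$H$}{H}-convergence problem}\label{sec:H}

We work with the class of maps of~\cite{BCCMP}. Fix $0<\lambda\le\Lambda$.

\begin{definition}
A Carath\'eodory map $A\colon\R^n\times\R^n\to\R^n$ belongs to $\M_{\R^n}(p,\lambda,\Lambda)$ if, for a.e.\ $x$ and all $\xi,\eta$,
\begin{itemize}
\item[(M1)] $A(x,0)=0$,
\item[(M2)] $(A(x,\xi)-A(x,\eta))\cdot(\xi-\eta)\ge\lambda|\xi-\eta|^p$,
\item[(M3)] $|A(x,\xi)-A(x,\eta)|\le\Lambda[1+A(x,\xi)\cdot\xi+A(x,\eta)\cdot\eta]^{\frac{p-2}p}[(A(x,\xi)-A(x,\eta))\cdot(\xi-\eta)]^{\frac1p}$.
\end{itemize}
We fix a map $A_0$ in this class such that, for some $C>0$, a.e.\ $x$, and all $\xi,\eta$,
\begin{equation}\label{eq:A0}
|A_0(x,\xi)-A_0(x,\eta)|\le C[|\xi|^p+|\eta|^p]^{\frac{p-2}{p-1}}|\xi-\eta|^{\frac1{p-1}}.
\end{equation}
The class $\M_\Omega(p,\lambda,\Lambda,A_0)$ consists of the maps in $\M_{\R^n}(p,\lambda,\Lambda)$ that equal $A_0$ on $\Omega^c\times\R^n$.
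\end{definition}

Conditions (M3) and~\eqref{eq:A0} serve only to give the following bound, with a constant that is uniform over $\M_\Omega(p,\lambda,\Lambda,A_0)$:
\begin{equation}\label{eq:growth}
|A(x,\xi)|\le C(\one_\Omega(x)+|\xi|^{p-1}).
\end{equation}
For $x\in\Omega^c$, this is~\eqref{eq:A0} with $\eta=0$. For $x\in\Omega$, (M3) with $\eta=0$ gives $|A(x,\xi)|^{p'}\le\Lambda^{p'}(1+|A(x,\xi)||\xi|)$, and Young's inequality applies. We write $A(e)$ for the field $x\mapsto A(x,e(x))$. By~\eqref{eq:growth}, the map $e\mapsto A(e)$ is bounded and continuous from $L^p$ to $L^{p'}$.

From now on, $A_h\in\M_\Omega(p,\lambda,\Lambda,A_0)$ for $h\in\N\cup\{\infty\}$, and $\mathcal A_h^t\coloneqq-\div^t(A_h(\,\cdot\,,\nabla^t\,\cdot\,))$ for $t\in(0,1]$. By the Browder--Minty theorem, for every $f\in V_t'$ there is a unique $z_h=z_h^t(f)\in V_t$ with
\begin{equation}\label{eq:problem}
\int A_h(z_h)\cdot e\,\d x=\langle f,e\rangle\quad\text{for all }e\in V_t.
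\end{equation}
Equivalently, $z_h=\nabla^tu_h$, where $u_h\in H_0^{t,p}(\Omega)$ is the weak solution of $\mathcal A_h^tu_h=f$. Taking $e=z_h$ gives
\begin{equation}\label{eq:apriori}
\lambda\|z_h\|_p^{p-1}\le\|f\|_{V_t'}.
\end{equation}
Hence, by~\eqref{eq:growth}, the momenta $\sigma_h\coloneqq A_h(z_h)$ are bounded in $L^{p'}$.

\begin{definition}\label{def:H}
The operators $\mathcal A_h^t$ \emph{$H$-converge} to $\mathcal A^t_\infty$ if, for every $f\in V_t'$,
\[
z_h^t(f)\wto z_\infty^t(f)\ \text{ in }L^p(\R^n;\R^n),\qquad A_h(z_h^t(f))\wto A_\infty(z_\infty^t(f))\ \text{ in }L^{p'}(\R^n;\R^n).
\]
\end{definition}

For $t<1$ this is the nonlocal $H$-convergence of~\cite{BCCMP}. For $t=1$ all the fields vanish a.e.\ in $\Omega^c$, by (M1), and we recover the usual local $H$-convergence in $\Omega$.

\begin{remark}\label{rem:pairs}
Call $(z,\sigma)$ a \emph{limit pair of order $t$} if, for some $f\in V_t'$ and along some subsequence, $z_h=z_h^t(f)\wto z$ and $\sigma_h=A_h(z_h)\wto\sigma$. Then $z\in V_t$ and $\int\sigma\cdot e\,\d x=\langle f,e\rangle$ for all $e\in V_t$. If $\sigma=A_\infty(z)$ a.e.\ in $\R^n$, uniqueness in~\eqref{eq:problem} forces $z=z_\infty^t(f)$. Since $(z_h,\sigma_h)_h$ is bounded, $H$-convergence of order $t$ follows as soon as every limit pair of order $t$ satisfies $\sigma=A_\infty(z)$ a.e.\ in $\R^n$.
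\end{remark}

\section{Equivalence between \texorpdfstring{$H$}{H}-convergence of local and nonlocal operators}\label{sec:Hequiv}

The following theorem contains~\cite[Theorem~4.1]{BCCMP}, which corresponds to $\{r,t\}=\{s,1\}$ and $|\partial\Omega|=0$.

\begin{theorem}\label{thm:H}
Let $\Omega\subset\R^n$ be a bounded open set, let $A_h\in\M_\Omega(p,\lambda,\Lambda,A_0)$ for $h\in\N\cup\{\infty\}$, and let $r,t\in(0,1]$. Then $\mathcal A_h^r$ $H$-converges to $\mathcal A_\infty^r$ if and only if $\mathcal A_h^t$ $H$-converges to $\mathcal A_\infty^t$.
\end{theorem}

We begin with the estimate~\eqref{eq:intro}.

\begin{lemma}\label{lem:dist}
For $t\in(0,1]$ and $\chi\in C_c^\infty(\Omega)$ there is $C>0$ such that
\[
\dist(\chi\nabla w,V_t)\le C\|w\|_{L^p(\Omega)}\quad\text{for all }w\in W^{1,p}(\Omega).
\]
\end{lemma}

\begin{proof}
By density we may assume that $w$ is smooth in $\Omega$. Put $\psi\coloneqq\chi w\in C_c^\infty(\Omega)$. Since $\chi\nabla w=\nabla\psi-w\nabla\chi$, it suffices to bound $\dist(\nabla\psi,V_t)$, which is zero if $t=1$.

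Let $t<1$, and fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near $K\coloneqq\operatorname{supp}\chi$. With $v$ as in Proposition~\ref{prop:facts}(ii),
\[
\nabla\psi=\nabla^t(\zeta v)+\nabla^t((1-\zeta)v),\qquad\nabla^t(\zeta v)\in V_t.
\]
Because $(1-\zeta)\psi=0$, we have
\[
(1-\zeta(x))v(x)=-c_{n,1-t}\int_K\frac{1-\zeta(x)}{|x-y|^{n+1-t}}\,\psi(y)\,\d y.
\]
For $y\in K$, the kernel vanishes when $x$ is within a fixed distance of $y$. So the kernel and its $x$-gradient are bounded by $C(1+|x-y|)^{-(n+1-t)}$, which is $p$-integrable in $x$. By~\eqref{eq:W1p} and Minkowski's inequality,
\[
\dist(\nabla\psi,V_t)\le C\|(1-\zeta)v\|_{W^{1,p}(\R^n)}\le C\|\psi\|_1\le C\|w\|_{L^p(\Omega)}.\qedhere
\]
\end{proof}

This gives a div--curl lemma in which the two orders are unrelated.

\begin{lemma}\label{lem:divcurl}
Let $r,t\in(0,1]$. Let $e_h\wto e$ in $V_r$ and $\sigma_h\wto\sigma$ in $L^{p'}(\R^n;\R^n)$, and assume that all the $\sigma_h$ induce the same functional on $V_t$. Then
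\[
\int\chi\,\sigma_h\cdot e_h\,\d x\to\int\chi\,\sigma\cdot e\,\d x\quad\text{for all }\chi\in C_c^\infty(\Omega).
\]
\end{lemma}

\begin{proof}
Let $B\supset\Omega$ be a ball. The gradient maps the zero-mean functions of $W^{1,p}(B)$ isomorphically onto a closed subspace of $L^p(B;\R^n)$. By Proposition~\ref{prop:facts}(i) and density, this subspace contains the restriction of every element of $V_r$. Thus $e_h-e=\nabla w_h$ in $B$, with $w_h\wto0$ in $W^{1,p}(B)$, and $w_h\to0$ in $L^p(B)$ by Rellich's theorem. Since $\sigma_h-\sigma$ annihilates $V_t$, Lemma~\ref{lem:dist} yields
\[
\left|\int\chi\,(\sigma_h-\sigma)\cdot(e_h-e)\,\d x\right|\le\|\sigma_h-\sigma\|_{p'}\dist(\chi\nabla w_h,V_t)\to0.
\]
Expanding the product gives the claim.
\end{proof}

Next we show that limit pairs always satisfy the right relation outside $\Omega$.

\begin{lemma}\label{lem:exterior}
Let $(z,\sigma)$ be a limit pair of order $r\in(0,1]$. Along the corresponding subsequence, $z_h\to z$ strongly in $L^p(\Omega^c;\R^n)$. In particular, $\sigma=A_\infty(z)$ a.e.\ in $\Omega^c$.
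\end{lemma}

\begin{proof}
By~\eqref{eq:problem},
\begin{equation}\label{eq:energy}
\int\sigma_h\cdot z_h\,\d x=\langle f,z_h\rangle\to\langle f,z\rangle=\int\sigma\cdot z\,\d x.
\end{equation}
Let $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$. As $\sigma_h\cdot z_h\ge0$, Lemma~\ref{lem:divcurl} and~\eqref{eq:energy} give
\[
\limsup_{h}\int_{\Omega^c}\sigma_h\cdot z_h\,\d x\le\lim_h\int(1-\chi)\,\sigma_h\cdot z_h\,\d x=\int(1-\chi)\,\sigma\cdot z\,\d x.
\]
As $\chi\to\one_\Omega$ pointwise, the last integral tends to $\int_{\Omega^c}\sigma\cdot z\,\d x$. Since $\sigma_h=A_0(z_h)$ in $\Omega^c$, (M2) implies
\[
\lambda\limsup_h\int_{\Omega^c}|z_h-z|^p\,\d x\le\limsup_h\int_{\Omega^c}(\sigma_h-A_0(z))\cdot(z_h-z)\,\d x\le0.
\]
The last assertion follows from the continuity of $e\mapsto A_0(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
The statement is symmetric in $r$ and $t$, so assume that $\mathcal A_h^t$ $H$-converges to $\mathcal A_\infty^t$. Let $(z,\sigma)$ be a limit pair of order $r$, reached along $(z_h,\sigma_h)$. By Remark~\ref{rem:pairs} and Lemma~\ref{lem:exterior}, it remains to prove that $\sigma=A_\infty(z)$ a.e.\ in $\Omega$.

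Given $e\in V_t$, let $f_e\in V_t'$ be the functional induced by $A_\infty(e)$, and put $e_h\coloneqq z_h^t(f_e)$. Then $z_\infty^t(f_e)=e$, so $e_h\wto e$ and $A_h(e_h)\wto A_\infty(e)$ by assumption. For nonnegative $\chi\in C_c^\infty(\Omega)$, monotonicity gives
\[
\int\chi\,(\sigma_h-A_h(e_h))\cdot(z_h-e_h)\,\d x\ge0.
\]
Lemma~\ref{lem:divcurl} applies to each of the four products. Since $\chi$ is arbitrary,
\begin{equation}\label{eq:mono}
(\sigma-A_\infty(e))\cdot(z-e)\ge0\quad\text{a.e.\ in }\Omega.
\end{equation}

At any $x\in\Omega$, the fields $\nabla^tu$ with $u\in C_c^\infty(\Omega)$ take every value in $\R^n$. Indeed, let $u(x+y)\coloneqq\rho(y)\,\xi\cdot y$, where $\rho\ge0$ is smooth and radial, with small support and $\rho(0)>0$. Then $\nabla^tu(x)=\kappa\xi$, where $\kappa=\rho(0)>0$ if $t=1$ and, by radial symmetry,
\[
\kappa=\frac{\mu_{n,t}}n\int\rho(y)|y|^{1-n-t}\,\d y>0\quad\text{if }t<1.
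\]
As $C(\overline\Omega;\R^n)$ is separable, we can choose a countable family of these fields that is dense among them in the uniform norm on $\overline\Omega$. Its values at each $x\in\Omega$ are then dense in $\R^n$. Applying~\eqref{eq:mono} to this family and using the continuity of $A_\infty(x,\cdot)$, we obtain, for a.e.\ $x\in\Omega$,
\[
(\sigma(x)-A_\infty(x,\xi))\cdot(z(x)-\xi)\ge0\quad\text{for all }\xi\in\R^n.
\]
Take $\xi=z(x)-\varepsilon\eta$, divide by $\varepsilon>0$, and let $\varepsilon\to0$. This gives $(\sigma(x)-A_\infty(x,z(x)))\cdot\eta\ge0$ for all $\eta\in\R^n$, that is, $\sigma(x)=A_\infty(x,z(x))$.
\end{proof}

\section{The \texorpdfstring{$\Gamma$}{Gamma}-convergence problem}\label{sec:G}

In the rest of the paper the maps $A_h$, $h\in\N\cup\{\infty\}$, are \emph{conservative}: $A_h(x,\cdot)$ is a gradient for a.e.\ $x\in\R^n$. Their potentials are
\[
\varphi_h(x,\xi)\coloneqq\int_0^1A_h(x,\theta\xi)\cdot\xi\,\d\theta.
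\]
They are convex and $C^1$ in $\xi$, with $\nabla_\xi\varphi_h=A_h$, and they do not depend on $h$ for $x\in\Omega^c$. By (M1), (M2), and~\eqref{eq:growth},
\begin{equation}\label{eq:phi}
\tfrac\lambda p|\xi|^p\le\varphi_h(x,\xi)\le C(\one_\Omega(x)|\xi|+|\xi|^p).
\end{equation}
We write $\varphi_h(e)$ for $x\mapsto\varphi_h(x,e(x))$ and set $E_h(e)\coloneqq\int\varphi_h(e)\,\d x$. By~\eqref{eq:growth}, $E_h$ is Lipschitz on bounded subsets of $L^p(\R^n;\R^n)$.

\begin{definition}
For $t\in(0,1]$ and $u\in L^p(\R^n)$, let $F_h^t(u)\coloneqq E_h(\nabla^tu)$ if $u\in H^{t,p}_0(\Omega)$, and $F_h^t(u)\coloneqq\infty$ otherwise. The functionals $F_h^t$ \emph{$\Gamma$-converge} to $F_\infty^t$ if $F_\infty^t(u)\le\liminf_hF_h^t(u_h)$ whenever $u_h\to u$ in $L^p(\R^n)$, and every $u$ is the limit in $L^p(\R^n)$ of a sequence with $\limsup_hF_h^t(u_h)\le F_\infty^t(u)$.
\end{definition}

For $t=1$ these are the local energies of~\cite{BCCMP}. They are infinite outside the closed subspace $L^p(\Omega)$, so their $\Gamma$-convergence is the same in $L^p(\R^n)$ and in $L^p(\Omega)$.

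\begin{remark}\label{rem:gamma}
By~\eqref{eq:phi} and Proposition~\ref{prop:facts}(iii), a sequence with bounded energies that converges in $L^p(\R^n)$ converges weakly in $H_0^{t,p}(\Omega)$. Conversely, weak convergence in $H_0^{t,p}(\Omega)$ implies convergence in $L^p(\R^n)$, by Proposition~\ref{prop:facts}(iv). Therefore $F_h^t$ $\Gamma$-converges to $F_\infty^t$ if and only if:
\begin{itemize}
\item[($\Gamma$1)] $E_\infty(e)\le\liminf_hE_h(e_h)$ whenever $e_h\wto e$ in $V_t$;
\item[($\Gamma$2)] for every $e\in V_t$ there is a sequence $e_h\wto e$ in $V_t$ with $E_h(e_h)\to E_\infty(e)$.
\end{itemize}
Property ($\Gamma$1) passes to subsequences, as one sees by setting $e_h=e$ for the missing indices.
\end{remark}

\section{Equivalence between \texorpdfstring{$H$}{H}-convergence and \texorpdfstring{$\Gamma$}{Gamma}-convergence}\label{sec:HG}

The next result contains~\cite[Theorem~7.1]{BCCMP}, again with no assumption on $\partial\Omega$.

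\begin{theorem}\label{thm:HG}
Let $\Omega\subset\R^n$ be a bounded open set, let $A_h\in\M_\Omega(p,\lambda,\Lambda,A_0)$ be conservative for $h\in\N\cup\{\infty\}$, and let $t\in(0,1]$. Then $\mathcal A_h^t$ $H$-converges to $\mathcal A_\infty^t$ if and only if $F_h^t$ $\Gamma$-converges to $F_\infty^t$.
\end{theorem}

The first implication is a standard duality argument, in the spirit of~\cite{Attouch}.

\begin{proposition}\label{prop:HtoG}
If $\mathcal A_h^t$ $H$-converges to $\mathcal A_\infty^t$, then $F_h^t$ $\Gamma$-converges to $F_\infty^t$.
\end{proposition}

\begin{proof}
For $f\in V_t'$, let $m_h(f)\coloneqq\sup_{e\in V_t}\{\langle f,e\rangle-E_h(e)\}$. By convexity and~\eqref{eq:problem}, the supremum is attained at $z_h^t(f)$. Hence the finite convex function $\theta\mapsto m_h(\theta f)$, which vanishes at $0$, has the subgradient $\langle f,z_h^t(\theta f)\rangle$ at $\theta$. By~\eqref{eq:apriori} and dominated convergence,
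\[
m_h(f)=\int_0^1\langle f,z_h^t(\theta f)\rangle\,\d\theta\to\int_0^1\langle f,z_\infty^t(\theta f)\rangle\,\d\theta=m_\infty(f).
\]
Given $e\in V_t$, let $f$ be the functional induced by $A_\infty(e)$, so that $z_\infty^t(f)=e$. If $e_h\wto e$ in $V_t$, then
\[
E_h(e_h)\ge\langle f,e_h\rangle-m_h(f)\to\langle f,e\rangle-m_\infty(f)=E_\infty(e).
\]
This is ($\Gamma$1). Equality holds for $e_h=z_h^t(f)$, which converges weakly to $e$, and this gives ($\Gamma$2).
\end{proof}

For the converse we test the limit energy with thin laminates, which Lemma~\ref{lem:dist} makes admissible at every order. Recovering an integrand from oscillating test functions is a classical device; compare~\cite[Lemma~22.5]{DalMaso} for quadratic forms.

\begin{proposition}\label{prop:GtoH}
If $F_h^t$ $\Gamma$-converges to $F_\infty^t$, then $\mathcal A_h^t$ $H$-converges to $\mathcal A_\infty^t$.
\end{proposition}

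\begin{proof}
Let $(z,\sigma)$ be a limit pair of order $t$, reached along $(z_h,\sigma_h)$. As before, we only have to show that $\sigma=A_\infty(z)$ a.e.\ in $\Omega$. Put $g_h\coloneqq\sigma_h\cdot z_h-\varphi_h(z_h)$. By convexity,
\begin{equation}\label{eq:affine}
\varphi_h(x,\xi)\ge\sigma_h(x)\cdot\xi-g_h(x)\quad\text{for a.e.\ $x$ and all $\xi$}.
\end{equation}
Taking $\xi=0$ and recalling that $\varphi_h\ge0$, we get $0\le g_h\le\sigma_h\cdot z_h$. Along a further subsequence, $g_h$ converges weakly* to a nonnegative Radon measure on $\Omega$. By Lemma~\ref{lem:divcurl}, this measure is at most $\sigma\cdot z\,\d x$, so it has a density $g\in L^1(\Omega)$.

\textbf{Step 1.} By Lemma~\ref{lem:exterior}, the integrals of $\varphi_h(z_h)$ and $\sigma_h\cdot z_h$ over $\Omega^c$ converge to those of $\varphi_\infty(z)$ and $\sigma\cdot z$. Thus ($\Gamma$1) and~\eqref{eq:energy} remain true when all integrals are restricted to $\Omega$. Since also $\int_\Omega g\,\d x\le\liminf_h\int_\Omega g_h\,\d x$, we obtain
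\begin{equation}\label{eq:upper}
\int_\Omega(\varphi_\infty(z)+g)\,\d x\le\liminf_h\int_\Omega(\varphi_h(z_h)+g_h)\,\d x=\int_\Omega\sigma\cdot z\,\d x.
\end{equation}

\textbf{Step 2.} Let $e\in V_t$, let $e_h$ be given by ($\Gamma$2), and let $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$. By~\eqref{eq:affine} and $\varphi_h\ge0$, we have $E_h(e_h)\ge\int\chi(\sigma_h\cdot e_h-g_h)\,\d x$. We pass to the limit by Lemma~\ref{lem:divcurl}, and then let $\chi\to\one_S$ a.e. This gives
\begin{equation}\label{eq:sets}
E_\infty(e)\ge\int_S(\sigma\cdot e-g)\,\d x\quad\text{for all $e\in V_t$ and all measurable $S\subset\Omega$}.
\end{equation}

\textbf{Step 3.} Fix a measurable set $D\subset\Omega$, a vector $\xi\ne0$, and $\theta\in(0,1)$. Let $W$ be a $1$-periodic Lipschitz function with slope $1-\theta$ on $(0,\theta)$ and slope $-\theta$ on $(\theta,1)$. For $k\in\N$, set
\[
w_k(x)\coloneqq k^{-1}W(k\xi\cdot x),\qquad S_k\coloneqq\{x\in D:k\xi\cdot x\in(0,\theta)+\mathbb Z\},\qquad b_k\coloneqq\one_D\nabla w_k.
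\]
Then $b_k=(\one_{S_k}-\theta\one_D)\xi$ a.e., $w_k\to0$ uniformly, and $\one_{S_k}\to\theta\one_D$ weakly* in $L^\infty$. For every $\chi\in C_c^\infty(\Omega)$, Lemma~\ref{lem:dist} gives
\[
\dist(b_k,V_t)\le|\xi|\,\|\one_D-\chi\|_p+C_\chi\|w_k\|_{L^p(\Omega)}.
\]
Letting first $k\to\infty$ and then $\chi\to\one_D$ in $L^p$, we see that $\dist(b_k,V_t)\to0$. Since $E_\infty$ is Lipschitz on bounded sets,~\eqref{eq:sets} implies $E_\infty(b_k)\ge\int_{S_k}(\sigma\cdot b_k-g)\,\d x-o(1)$. In the limit $k\to\infty$,
\[
\int_D\bigl[\theta\varphi_\infty(x,(1-\theta)\xi)+(1-\theta)\varphi_\infty(x,-\theta\xi)\bigr]\,\d x\ge\theta\int_D\bigl[(1-\theta)\sigma\cdot\xi-g\bigr]\,\d x.
\]
Divide by $\theta$ and let $\theta\to0$. The quotient $\varphi_\infty(x,-\theta\xi)/\theta$ is bounded by~\eqref{eq:phi}, and tends to $-A_\infty(x,0)\cdot\xi=0$. Hence $\int_D\varphi_\infty(x,\xi)\,\d x\ge\int_D(\sigma\cdot\xi-g)\,\d x$. Since $D$ is arbitrary and $\varphi_\infty(x,\cdot)$ is continuous, for a.e.\ $x\in\Omega$ we have
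\begin{equation}\label{eq:lower}
\varphi_\infty(x,\xi)-\sigma(x)\cdot\xi+g(x)\ge0\quad\text{for all }\xi\in\R^n.
\end{equation}

\textbf{Step 4.} By~\eqref{eq:upper}, equality holds in~\eqref{eq:lower} at $\xi=z(x)$ for a.e.\ $x\in\Omega$. The left-hand side of~\eqref{eq:lower} is therefore minimal at $z(x)$, and its $\xi$-gradient vanishes there. This means that $A_\infty(x,z(x))=\sigma(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HG}]
The two implications are Propositions~\ref{prop:HtoG} and~\ref{prop:GtoH}.
\end{proof}

Finally, we recover~\cite[Theorem~6.1]{BCCMP}.

\begin{corollary}\label{cor:G}
Under the assumptions of Theorem~\ref{thm:HG}, let $s\in(0,1)$. Then $F_h^s$ $\Gamma$-converges to $F_\infty^s$ in $L^p(\R^n)$ if and only if $F_h^1$ $\Gamma$-converges to $F_\infty^1$ in $L^p(\Omega)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:HG}, the two statements are equivalent to $H$-convergence of orders $s$ and $1$, respectively. These are equivalent by Theorem~\ref{thm:H}.
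\end{proof}

\end{document}
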